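\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}\newcommand{\Pp}{\mathbb P}\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
\newcommand{\Li}{\Lambda^{-1}}\newcommand{\U}{\Upsilon}
\newcommand{\hR}{\widehat R}\newcommand{\hC}{\widehat C}

\title{Detecting and Dating Structural Changes in High-Dimensional Multivariate Regression with Dependent, Nonstationary Errors}
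\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider breaks in a multivariate regression whose number of responses is proportional to the sample size. The errors follow a non-Gaussian linear process with time-varying matrix coefficients, which need not be sparse, commute, or vary smoothly. We find the Gaussian law of the Wald scan normalized by the residual covariance matrix. The calibration for independent errors can have size tending to one. The correct centering is a Schur complement of the band of the residual hat matrix, and the correct covariance can be read from the entries outside that band. This gives an asymptotically exact test under unknown heteroskedasticity and autocorrelation, without estimating a long-run covariance matrix. The calibration remains consistent under breaks of any size, and the test attains the minimax detection rate. A corrected Pillai trace recovers the number and dates of the breaks for general designs, at the minimax rate up to an arbitrarily small power of the sample size.
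\end{abstract}

\section{Introduction}

The classical theory of breaks in regression provides tests that tolerate heteroskedasticity and autocorrelation, together with estimators of the number and dates of the breaks; see Andrews (1993), Bai and Perron (1998), and Qu and Perron (2007). It keeps the number of equations fixed. Li (2026) studied systems in which the number $p$ of responses is proportional to the sample size $n$, as when many asset returns are regressed on a few factors. For i.i.d.\ errors, Li obtained a Gaussian limit for a Wald scan normalized by the residual covariance matrix. That paper leaves open two problems: calibration under temporal dependence, and estimation of break dates under a general design. We solve both for a broad class of errors.

Let $X_1,\dots,X_n\in\R^M$ be nonrandom, with $M$ fixed. We observe
\begin{equation}\label{model}
Y_j=\beta_j^TX_j+\Sigma^{1/2}\epsilon_j\in\R^p,\qquad
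\epsilon_j=\sum_{l\in\mathbb Z}A_{jl}z_l ,
\end{equation}
where the $z_l\in\R^p$ have independent standardized entries. The positive definite matrix $\Sigma$ and the $p\times p$ matrices $A_{jl}$ are unknown. Under $H_0$, $\beta_j$ is constant. Under $H_a$, $\beta_j=\beta_{(i)}$ for $B_{i-1}<j\le B_i$, where $0=B_0<B_1<\dots<B_{s+1}=n$ and $s$ is fixed but unknown.

Two lines of work are closest to ours. The first treats covariance-normalized statistics for independent observations. It includes Pan and Zhou (2011) on Hotelling's statistic, Li and Xu (2026) on ridge-regularized scans, and Li (2026). The second treats dense mean changes in dependent data through Euclidean norms, with at most coordinatewise scaling; see R.~Wang et al.\ (2022), X.~Wang et al.\ (2026), and J.~Li et al.\ (2026). Those procedures are not affine invariant. Random matrix results for linear processes, such as Liu, Aue and Paul (2015) and Bhattacharjee and Bose (2016), describe limiting spectra and do not give the distribution of a Wald statistic.

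The difficulty is one of accuracy. The Wald statistic has size $n$ and fluctuates on the scale $\sqrt n$, so its centering is needed to relative error $o(n^{-1/2})$. Under \eqref{model}, the centering depends on all the autocovariance matrices, which cannot be estimated consistently.

We make three contributions. First, we derive the joint null law of the Wald scan under \eqref{model}, with a polynomial error bound. We know of no earlier result of this kind, even for a single contrast. Trimming fractions may tend to zero, and a ridge version covers $p>n$. Second, we estimate the centering and covariance of this law, and obtain an asymptotically exact, affine invariant test that attains the minimax detection rate. Third, we estimate the number and dates of the breaks at a nearly minimax rate. For mean changes in independent data, dating by $U$-statistics was studied by Wang and Shao (2023).

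Several ingredients are borrowed. Discarding pairs of nearby observations appears in R.~Wang et al.\ (2022). Deleting the diagonal, or diagonal blocks, of a projection matrix is standard with many instruments (Mikusheva and Sun, 2022; Ligtenberg, 2023), where one conditions on the projection. Here the projection is formed from the dependent errors themselves. The proofs use Gaussian integration by parts (Pastur and Shcherbina, 2011), the linearization and interpolation of Knowles and Yin (2017), and the smoothing of Chernozhukov, Chetverikov and Kato (2013). Erd\H os, Kr\"uger and Schr\"oder (2019) prove related isotropic laws for correlated matrices.

Section~\ref{s:method} describes the procedures and Section~\ref{s:theory} states the results. Section~\ref{s:disc} discusses their limits. Proofs are in the Appendix.

\section{Methodology}\label{s:method}

Write $X=[X_1,\dots,X_n]$ and $Y=[Y_1,\dots,Y_n]$. Put $Q=X^T(XX^T)^{-1/2}$, $\Pi=I_n-QQ^T$ and $S=n^{-1}Y\Pi Y^T$.

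Fix a minimum segment length $m$ and a finite set $\Theta\subset\R^M\setminus\{0\}$ of contrasts. Let $\cT$ be any nonempty set of indices $t=(t_1,t_2,t_3,\theta)$ with integers $0\le t_1<t_2<t_3\le n$, both gaps at least $m$, and $\theta\in\Theta$. This includes the single-break, multiple-break and discretized scans of Li (2026). Let $N_1,N_2$ be the sums of $X_jX_j^T$ over $(t_1,t_2]$ and $(t_2,t_3]$. Let $h_t\in\R^n$ have entries $X_j^TN_1^{-1}\theta$ on the first segment, $-X_j^TN_2^{-1}\theta$ on the second, and zero elsewhere. Then $u_t=h_t/\|h_t\|$ satisfies $Q^Tu_t=0$. For $\eta\ge0$, define
\[
\hR=I_n-n^{-1}\Pi Y^T(S+\eta I_p)^{-1}Y\Pi,\qquad
V(t)=u_t^TY^T(S+\eta I_p)^{-1}Yu_t=n(1-u_t^T\hR u_t).
\]
With $\eta=0$, $V(t)$ is the statistic of Li (2026), and $I_n-\hR$ is the hat matrix of the residuals.

\paragraph*{Motivation.}
We will show that, if the errors were observed, the analogue of $\hR$ would fluctuate around a deterministic matrix concentrated near its diagonal. Fitting the regression and adding breaks are perturbations of bounded rank, so they hardly affect a narrow band. They do affect $u_t^T\hR u_t$. Fitting the regression acts on this form through the Schur complement
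\[
\cS(A)=A-AQ(Q^TAQ)^{-1}Q^TA .
\]
We therefore compare $\hR$ with the Schur complement of its own band.

\paragraph*{Proposed Methodology.}
Split $\{1,\dots,n\}$ into consecutive blocks with lengths between $b$ and $2b$. Let $x_{[k]}$ be the vector $x$ with all entries outside block $k$ set to zero. For an $n\times n$ matrix $A$, let $\cB(A)$ keep the blocks $(k,k')$ with $|k-k'|\le1$ and set the others to zero. Put
\[
\hC=\cB(\hR),\qquad \hat\mu(t)=1-u_t^T\cS(\hC)u_t,\qquad D(t)=\sqrt n\,\{V(t)/n-\hat\mu(t)\}.
\]

\textbf{Critical value.} Let $\hat v_t=u_t-Q(Q^T\hC Q)^{-1}Q^T\hC u_t$. With independent standard normal multipliers $g_{kk'}$, indexed by ordered pairs, define
\[
\widehat Z(t)=\sqrt{2n}\sum_{|k-k'|\ge2}g_{kk'}\;\hat v_{t[k]}^T\hR\,\hat v_{t[k']} .
\]
Let $\widehat\cK(t,t')$ be its covariance given the data, and let $\hat\sigma^2(t)=\widehat\cK(t,t)$. Let $\hat\xi$ be the conditional $(1-\alpha)$-quantile of $\max_t\widehat Z(t)/\hat\sigma(t)$. We reject $H_0$ when
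\begin{equation}\label{test}
\max_{t\in\cT}D(t)/\hat\sigma(t)>\hat\xi .
\end{equation}

\textbf{Break dates.} Call a set $\tau=\{\tau_1<\dots<\tau_r\}$, $r\ge0$, admissible if $0,\tau_1,\dots,\tau_r,n$ are at least $m$ apart. Let $X_{>k}$ be $X$ with its first $k$ columns set to zero. Define
\[
U_\tau=n^{-1/2}\Pi[X_{>\tau_1}^T,\dots,X_{>\tau_r}^T],\qquad
J(\tau)=\tr\big[I-\{U_\tau^T\cS(\hC)U_\tau\}^{-1}U_\tau^T\hR U_\tau\big],
\]
with $J(\emptyset)=0$. If $\hC$ were a multiple of the identity, $J$ would be an affine function of Pillai's trace. Given a penalty $\pi_n$, let $\hat\tau$ maximize $J(\tau)-\pi_n|\tau|$ over admissible $\tau$.

\begin{remark}
For $\eta=0$, both procedures are unchanged when $Y$ is multiplied on the left by a nonsingular matrix. Hence $\Sigma$ is unrestricted. The events on which a required inverse fails to exist have negligible probability, and the procedures may be defined arbitrarily there.
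\end{remark}

\section{Asymptotic Theory}\label{s:theory}

Positive constants $c,C$ do not depend on $n$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-D})$ for every $D$. We assume the following.

\begin{enumerate}[label=\textbf{C\arabic*}]
\item \emph{Moments.} The entries $z_{la}$ are independent, with mean zero, variance one, and $\sup_{n,l,a}\E|z_{la}|^k<\infty$ for every $k$.
\item \emph{Dimension.} Either (a) $\eta=0$ and $cn\le p\le(1-c)n$, or (b) $\eta>0$ is fixed, $cn\le p\le Cn$ and $\Sigma=I_p$.
\item \emph{Dependence.} For some $\nu>1$, $\|A_{jl}\|\le Cw_{j-l}$, where $w_k=(1+|k|)^{-1-\nu}$. The covariance matrix of $(\epsilon_1^T,\dots,\epsilon_n^T)^T$ is at least $cI_{np}$.
\item \emph{Design.} We have $\max_j\|X_j\|\le C$. For some integer $m_0\le m/3$, every interval $I$ with $|I|\ge m_0$ satisfies $\sum_{j\in I}X_jX_j^T\succeq c|I|I_M$.
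\item \emph{Tuning.} $\delta_n:=b^{-1/2}+\sqrt n\,b^{-\nu}+b\sqrt n/m\le n^{-c}$.
\end{enumerate}

Condition C3 covers, for example, $\epsilon_j=\Phi_j\epsilon_{j-1}+\Omega_j^{1/2}z_j$ for arbitrary sequences with $\sup_j\|\Phi_j\|\le1-c$ and $cI\preceq\Omega_j\preceq CI$. Abrupt changes in volatility, correlation and dynamics are thus allowed under $H_0$. By conditioning, the coefficients may be random if they are independent of $(z_l)$. In case C2(b), a well-conditioned covariance is absorbed into the $A_{jl}$. If $m\asymp n$, C5 holds for $b=n^\rho$ with $1/(2\nu)<\rho<1/2$. If the dependence decays geometrically, any $m\ge n^{1/2+c}$ is allowed.

\subsection{Asymptotic Null Distribution}

Put $\Gamma_{ij}=\E\epsilon_i\epsilon_j^T$ and $\Gamma(x,y)=\sum_{i,j}x_iy_j\Gamma_{ij}$. Let $W_\circ$ be a centered Gaussian matrix with the same covariance as $W=n^{-1/2}[\epsilon_1,\dots,\epsilon_n]$. Set $\eta_n=\max(\eta,n^{-10})$, $G_\circ=(W_\circ W_\circ^T+\eta_nI)^{-1}$ and $\bar G=\E G_\circ$. Writing $^+$ for the Moore--Penrose inverse, define
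\begin{gather*}
\Lambda=I_n+\big(n^{-1}\tr(\bar G\,\Gamma_{ji})\big)_{i,j\le n},\qquad \Psi=(\Pi\Lambda\Pi)^+,\qquad\psi_t=\Psi u_t,\\
\mu(t)=1-u_t^T\psi_t,\qquad
\cK(t,t')=\frac2n\,\E\tr\{G_\circ\Gamma(\psi_t,\psi_{t'})G_\circ\Gamma(\psi_{t'},\psi_t)\}.
\end{gather*}
Let $Z(t)$ be a centered Gaussian process with covariance $\cK$, and let $\sigma^2(t)=\cK(t,t)$.

\begin{theorem}\label{t:null}
Assume C1--C5. Then $c\le\sigma(t)\le C$. Under $H_0$, for some $c_0>0$,
\[
\sup_{y\in\R^{\cT}}\Big|\Pp\big(\sqrt n\{V(t)/n-\mu(t)\}\le y_t\text{ for all }t\big)-\Pp\big(Z(t)\le y_t\text{ for all }t\big)\Big|=O(n^{-c_0}).
\]
\end{theorem}

\begin{theorem}\label{t:size}
Assume C1--C5. There is $c_0>0$ such that, under $H_0$ and under $H_a$ with breaks of any size, w.o.p.
\[
\max_t\sqrt n\,|\hat\mu(t)-\mu(t)|+\max_{t,t'}|\widehat\cK(t,t')-\cK(t,t')|\le n^{-c_0}.
\]
Under $H_0$, the test \eqref{test} rejects with probability $\alpha+O(n^{-c_0})$.
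\end{theorem}

\begin{remark}
Let $\eta=0$ and $p/n\to\gamma$. For i.i.d.\ errors, inverse Wishart moments give $\mu(t)=p/n+O(n^{-1})$ and $\cK(t,t')=2\gamma(1-\gamma)(u_t^Tu_{t'})^2+o(1)$, in agreement with Li (2026).

Now let $X_j=1$ and $\Gamma_{ij}=\phi^{|i-j|}I_p$ for a fixed $\phi\in(0,1)$. Then $\Lambda=I+g\Omega$ with $\Omega=(\phi^{|i-j|})$ and $g=n^{-1}\tr\bar G$. Lemma~\ref{l:iso} and concavity give $\gamma+o(1)=n^{-1}\tr(I-\Li)\le g/(1+g)$. At the midpoint split, $\|\Omega u_t-fu_t\|\to0$ with $f=(1+\phi)/(1-\phi)$. Hence
\[
\mu(t)=\frac{gf}{1+gf}+o(1)\ge\frac{\gamma f}{1-\gamma+\gamma f}+o(1),
\]
and the last fraction exceeds $\gamma$. The i.i.d.\ calibration therefore has size tending to one for every $\phi\in(0,1)$.
\end{remark}

\begin{remark}
The proofs of these two theorems use only that the $u_t$ are polynomially many unit vectors, orthogonal to $Q$ and regular in the sense of Appendix~\ref{a:not}. With no predictors and $u=n^{-1/2}(1,\dots,1)^T$, they also calibrate Hotelling's one-sample test for high-dimensional time series.
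\end{remark}

\subsection{Asymptotic Power}

Define the signal matrix, the jump sizes and the drift by
\begin{gather*}
\U=n^{-1/2}\Sigma^{-1/2}[\beta_1^TX_1,\dots,\beta_n^TX_n]\Pi,\qquad
\kappa_i=\|\Sigma^{-1/2}(\beta_{(i+1)}-\beta_{(i)})^T\|_F,\\
\Psi_\U=(\Pi\Lambda\Pi+\U^T\bar G\U)^+,\qquad d(t)=\sqrt n\,u_t^T(\Psi-\Psi_\U)u_t .
\end{gather*}
For small signals, $d(t)=\sqrt n\|\bar G^{1/2}\U\psi_t\|^2+O(\sqrt n\|\U\|^4)$. Let $\xi$ be the $(1-\alpha)$-quantile of $\max_tZ(t)/\sigma(t)$, and let $\tau^*=\{B_1,\dots,B_s\}$.

\begin{theorem}\label{t:power}
Assume C1--C5.
\begin{enumerate}[label=(\alph*)]
\item If $\|\U\|\le n^{-c}$, the power of \eqref{test} is $\Pp\big(\max_t\{Z(t)+d(t)\}/\sigma(t)>\xi\big)+o(1)$.
\item Suppose that $m\ge cn$, $\tau^*$ is admissible, $\Theta$ spans $\R^M$, and $\cT$ contains every $(0,k,n,\theta)$ with $m\le k\le n-m$ and $\theta\in\Theta$. Then the power tends to one whenever $\sqrt n\max_i\kappa_i^2\to\infty$.
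\end{enumerate}
\end{theorem}

In general $\psi_t$ is not proportional to $u_t$, so the scan for one contrast may respond to another. This is why (b) uses a spanning set.

\subsection{Change-Point Localization}

\begin{theorem}\label{t:loc}
Assume C1--C5 and $m\ge cn$. Suppose that $\tau^*$ is admissible and $\max_i\kappa_i\le C$, and put $\kappa=\min_i\kappa_i$. Let $\pi_n\ge n^{-1/2+c}$, with $\pi_n=o(\kappa^2)$ if $s\ge1$. Then, for every $\varepsilon>0$, w.o.p.
\[
|\hat\tau|=s\qquad\text{and}\qquad\max_{i\le s}|\hat\tau_i-B_i|\le m_0+n^\varepsilon\kappa^{-4}.
\]
\end{theorem}

The next result shows that these rates cannot be improved, apart from $m_0$ and the factor $n^\varepsilon$, even when the error law is known. Part (a) is known in sharper form (Liu, Gao and Samworth, 2021).

\begin{proposition}\label{p:low}
Let $X_j=1$, $\Sigma=I$ and $p\asymp n$, and let the errors be i.i.d.\ $N(0,I_p)$. Consider single breaks with $B_1\in[n/3,2n/3]$ and $\kappa_1\in[\kappa/2,2\kappa]$.
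\begin{enumerate}[label=(\alph*)]
\item If $\sqrt n\kappa^2\to0$, every level-$\alpha$ test has worst-case power at most $\alpha+o(1)$.
\item If $\kappa\to0$ and $\sqrt n\kappa^2\to\infty$, every estimator $\hat B$ has $\sup\Pp(|\hat B-B_1|\ge c\kappa^{-4})\ge1/4$ for large $n$.
\end{enumerate}
\end{proposition}

\section{Discussion}\label{s:disc}

The residual hat matrix carries enough information to calibrate the Wald scan under unknown dependence. Its band gives the centering and its remaining entries give the covariance. Breaks affect neither to the required order, so the calibration needs no preliminary break estimate.

The results have limits. Volatility driven by the innovations themselves, as in GARCH models, is not covered. We assume moments of all orders and have not optimized $c_0$. Exhaustive computation of $\hat\tau$ takes polynomial time, but the degree grows with $n/m$. We report no numerical study, and the finite-sample choice of $b$ and $\pi_n$ remains to be examined.

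\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Andrews, D. W. K. (1993). Tests for parameter instability and structural change with unknown change point. \emph{Econometrica} 61, 821--856.
\item Bai, J. and Perron, P. (1998). Estimating and testing linear models with multiple structural changes. \emph{Econometrica} 66, 47--78.
\item Bhattacharjee, M. and Bose, A. (2016). Large sample behaviour of high dimensional autocovariance matrices. \emph{Ann. Statist.} 44, 598--628.
\item Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005). Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33, 514--560.
\item Brailovskaya, T. and van Handel, R. (2024). Universality and sharp matrix concentration inequalities. \emph{Geom. Funct. Anal.} 34; arXiv:2201.05142.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.
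\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} 45, 2309--2352.
\item Erd\H os, L., Kr\"uger, T. and Schr\"oder, D. (2019). Random matrices with slow correlation decay. \emph{Forum Math. Sigma} 7, e8.
\item Jaffard, S. (1990). Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7, 461--476.
\item Knowles, A. and Yin, J. (2017). Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169, 257--352.
\item Li, H. (2026). Detecting structural changes in high-dimensional multivariate regression models. arXiv:2609.28462.
\item Li, H. and Xu, H. (2026). Adaptable high-dimensional change point detection via ridge regularization. arXiv:2605.24838.
\item Li, J., Zou, H., Haddad, M. F. C. and Chen, L. (2026). One scalar suffices: multiscale change-point detection in high dimensions. arXiv:2612.34117.
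\item Ligtenberg, J. W. (2023). Inference in clustered IV models with many and weak instruments. arXiv:2306.08559.
\item Liu, H., Aue, A. and Paul, D. (2015). On the Mar\v cenko--Pastur law for linear time series. \emph{Ann. Statist.} 43, 675--712.
\item Liu, H., Gao, C. and Samworth, R. J. (2021). Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.} 49, 1081--1112.
\item Mikusheva, A. and Sun, L. (2022). Inference with many weak instruments. \emph{Rev. Econ. Stud.} 89, 2663--2686.
\item Pan, G. M. and Zhou, W. (2011). Central limit theorem for Hotelling's $T^2$ statistic under large dimension. \emph{Ann. Appl. Probab.} 21, 1860--1910.
\item Pastur, L. and Shcherbina, M. (2011). \emph{Eigenvalue Distribution of Large Random Matrices}. Amer. Math. Soc.
\item Qu, Z. and Perron, P. (2007). Estimating and testing structural changes in multivariate regressions. \emph{Econometrica} 75, 459--502.
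\item Wang, R. and Shao, X. (2023). Dating the break in high-dimensional data. \emph{Bernoulli} 29; arXiv:2002.04115.
\item Wang, R., Zhu, C., Volgushev, S. and Shao, X. (2022). Inference for change points in high-dimensional data via selfnormalization. \emph{Ann. Statist.} 50, 781--806.
\item Wang, X., Zhou, L., Liu, J. and Feng, L. (2026). High-dimensional change point analysis for temporally dependent data. arXiv:2607.20828.
\end{list}}

\appendix
\section{Mathematical Notation}\label{a:not}

\begin{enumerate}
\item The norm $\|\cdot\|$ is Euclidean or spectral, and $e_j$ is a coordinate vector. We write $f\prec a$, or $f=O_\prec(a)$, if $|f|\le n^\varepsilon a$ w.o.p.\ for every $\varepsilon>0$. Such bounds are uniform over their deterministic arguments and over all models satisfying the conditions with given constants. They therefore hold simultaneously for polynomially many arguments. All variables below have $L^q$ norms bounded by powers of $n$, so these bounds pass to moments, and conversely.

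\item By invariance we take $\Sigma=I$. Define
\[
\cG=\begin{pmatrix}\eta_nI_p&W\\W^T&-I_n\end{pmatrix}^{-1}=\begin{pmatrix}G&K\\K^T&-R\end{pmatrix},
\]
so that $G=(WW^T+\eta_nI)^{-1}$, $K=GW$ and $R=I-W^TK=(I+W^TW/\eta_n)^{-1}$. We regard $\R^p$ and $\R^n$ as the two summands of $\R^{p+n}$.

\item Always $\|\cG\|\le Cn^{10}$, so $\cG$ is $Cn^{20}$-Lipschitz in $W$. Setting $A_{jl}=0$ for $|l|>n^{100}$ changes $W$ and $W_\circ$ by $O_\prec(n^{-90})$ and preserves C3. This is negligible in every estimate, and we do it throughout. With $\iota=(l,a)$ ranging over a set of polynomial size,
\[
W=n^{-1/2}\sum_\iota z_\iota H_\iota,\qquad H_\iota=\sum_{j=1}^n\mathbf a_{j\iota}e_j^T,\qquad \mathbf a_{j\iota}=A_{jl}e_a,\qquad \cH_\iota=\begin{pmatrix}0&H_\iota\\H_\iota^T&0\end{pmatrix}.
\]
We write $\partial_\iota=\partial/\partial z_\iota$. Thus $\partial_\iota^k\cG=(-1)^kk!\,n^{-k/2}\cG(\cH_\iota\cG)^k$.

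\item For vectors in $\R^n$, put $\tilde x=\Li x$, $\langle x,y\rangle_w=\sum_{i,j}w_{i-j}|x_i||y_j|$, and
\[
F(x,y)=\sqrt n\,x^T(\Li-R)y,\qquad
\cC(x,x';y,y')=n^{-1}\E\tr\{G_\circ\Gamma(\tilde x,\tilde x')G_\circ\Gamma(\tilde y',\tilde y)\}.
\]
Let $Z(x,y)$ be the centered Gaussian symmetric bilinear form with covariance $\cC(x,x';y,y')+\cC(x,y';y,x')$. It exists because this is the average, over $G_\circ$, of the conditional covariance of $\sqrt n\,\tilde x^TW'^TG_\circ W'\tilde y$, where $W'$ is an independent copy of $W_\circ$.

\item For $\phi:\R^L\to\R$, let $|\phi|_k(f)$ be the sum of the absolute values of all $L^k$ partial derivatives of order $k$ at $f$.

\item A deterministic $x\in\R^n$ is \emph{regular} if $\|x\|_\infty\le Cm^{-1/2}$ and $b\sum_k\|x_{[k]}\|_\infty^2\le C$. Then $\|x\|\le C$ and $\|x_{[k]}\|^2\le Cb/m$. By C4, the entries of $Q$ are $O(n^{-1/2})$, and those of $u_t$ are $O(n_i^{-1/2})$ on a segment of length $n_i$. By C5, $b\le m$ and $b\le\sqrt n$. Hence $u_t$ and the columns of $Q$ are regular.
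\end{enumerate}

\section{Technical Lemmas}

Since $w*w\le Cw$, we have $\|\Gamma_{ij}\|\le Cw_{i-j}$ and $\|\Gamma(x,y)\|\le C\langle x,y\rangle_w\le C\|x\|\|y\|$. Also $\sum_\iota H_\iota H_\iota^T=\sum_j\Gamma_{jj}$ and $\sum_\iota H_\iota^TH_\iota=(\tr\Gamma_{ij})_{i,j}$. It follows that, for every matrix $B$,
\begin{equation}\label{basic}
\|\cH_\iota\|_F\le C,\qquad \sum_\iota\{\tr(B\cH_\iota)\}^2\le C\|B\|_F^2,\qquad\Big\|\sum_\iota\cH_\iota^2\Big\|\le Cn .
\end{equation}
The middle bound says that the covariance operator of the errors is bounded.

\begin{lemma}\label{l:norm}
W.o.p., $\|W\|+\|\cG\|\le C$ and $G\succeq cI$. In case C2(a), let $O$ be a deterministic $n\times n'$ matrix with orthonormal columns and $n-n'\le C$. Then w.o.p.\ $WOO^TW^T\succeq cI_p$.
\end{lemma}

\begin{proof}
It suffices to prove the bound on $\|W\|$ and the last assertion. Suppose first that $W$ is Gaussian. For unit vectors, $x^TWy$ has variance at most $C/n$, and a net argument gives $\|W\|\le C$ w.o.p. For a unit vector $x$, the covariance of $O^TW^Tx$ is at least $(c/n)I$. Bounding its density gives $\Pp(\|O^TW^Tx\|\le2\delta)\le(C_1\delta)^{n'}$. The unit sphere has a $(\delta/C)$-net of size $(3C/\delta)^p$, and $n'-p\ge cn/2$. For a small constant $\delta$, a union bound shows that the $p$ singular values of $WO$ are at least $\delta$ w.o.p.

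For general entries we use Theorem 2.6 of Brailovskaya and van Handel (2024). Let $T$ be a symmetric matrix of size $N$ such that $T-\E T$ is a sum of independent centered matrices of norm at most $r$. Put $\varsigma^2=\|\E(T-\E T)^2\|$ and $\varsigma_*^2=\sup_{\|x\|=\|y\|=1}\operatorname{Var}(x^TTy)$. With probability at least $1-Ne^{-u}$, the spectra of $T$ and of a Gaussian matrix with the same mean and covariance are within Hausdorff distance $C(\varsigma_*u^{1/2}+r^{1/3}\varsigma^{2/3}u^{2/3}+ru)$.

Truncate the $z_\iota$ at $n^{1/20}$ and restandardize them. By C1, this changes $W$ by $o(1)$ w.o.p. Take
\[
T=\begin{pmatrix}I&WO\\O^TW^T&-I\end{pmatrix},\qquad u=n^{1/20}.
\]
By \eqref{basic}, $\varsigma\le C$, $\varsigma_*\le Cn^{-1/2}$ and $r\le Cn^{-9/20}$, so the distance is $o(1)$. The positive eigenvalues of $T$ are $(1+s_i^2)^{1/2}$, $i\le p$, where $s_i$ are the singular values of $WO$, padded with zeros if $p>n'$. The other eigenvalues are at most $-1$. Both Gaussian bounds therefore transfer, using $O=I$ for the norm.
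\end{proof}

\begin{lemma}\label{l:decay}
We have $cI\preceq\bar G\preceq CI$, $I\preceq\Lambda\preceq CI$, $|(\Li)_{ij}|\le Cw_{i-j}$, and
\begin{equation}\label{Cbound}
|\cC(x,x';y,y')|\le C\langle x,x'\rangle_w\langle y,y'\rangle_w .
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{l:norm} bounds $\bar G$. Hence $\Lambda-I=\E W^T\bar GW$ is positive semidefinite, with entries $O(w_{i-j})$. Jaffard (1990) proved that an invertible operator on $\ell^2(\mathbb Z)$ with entries $O((1+|i-j|)^{-a})$, $a>1$, has an inverse with the same decay. Apply this to the block-diagonal operator formed from any sequence of matrices $\Lambda$; this gives a uniform constant. Finally, $w*w*w\le Cw$ yields \eqref{Cbound}.
\end{proof}

\begin{lemma}\label{l:conc}
(a) For deterministic $B$, $\tr\{B(\cG-\E\cG)\}\prec n^{-1/2}\|B\|_F$.

(b) Let $\cG_0$ and $U$ be deterministic matrices of bounded norm. Let $q$ be a deterministic bilinear form with $|q(A,A')|\le\|AU\|_F\|A'U\|_F$. Then $f=q(\cG-\cG_0,\cG-\cG_0)$ satisfies $f-\E f\prec n^{-1/2}\|U\|_F$.
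\end{lemma}

\begin{proof}
Let a superscript $\iota$ indicate that $z_\iota$ is replaced by an independent copy $z_\iota+d_\iota$. The Efron--Stein inequality for moments (Boucheron et al., 2005, Theorem 2) gives, for $k\ge2$,
\[
\|f-\E f\|_{L^k}\le C_k\Big\|\Big\{\sum_\iota(f^\iota-f)^2\Big\}^{1/2}\Big\|_{L^k}.
\]
Put $\Delta_\iota=\cG^\iota-\cG$. Then
\[
\Delta_\iota=-d_\iota n^{-1/2}\cG^\iota\cH_\iota\cG=-d_\iota n^{-1/2}\cG\cH_\iota\cG+d_\iota^2n^{-1}\cG\cH_\iota\cG^\iota\cH_\iota\cG .
\]
For any $B$, possibly random, put $B'=\cG B\cG$. Lemma~\ref{l:norm} and \eqref{basic} give
\[
\sum_\iota\{\tr(B\Delta_\iota)\}^2\prec n^{-1}\sum_\iota\{\tr(B'\cH_\iota)\}^2+n^{-2}\sum_\iota\|\cH_\iota B'\|_F^2\prec n^{-1}\|B\|_F^2 .
\]
This proves (a). In (b), $f^\iota-f=\tr(B\Delta_\iota)+q(\Delta_\iota,\Delta_\iota)$, where $B$ does not depend on $\iota$ and $\|B\|_F\prec\|U\|_F$. Moreover, $\|\Delta_\iota U\|_F^2\prec n^{-1}\|\cH_\iota\cG U\|_F^2\prec n^{-1}$. Hence \eqref{basic} gives $\sum_\iota\|\Delta_\iota U\|_F^4\prec n^{-1}\|U\|_F^2$.
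\end{proof}

Let $g_\iota$ be independent standard normals. For $u\in[0,1]$, let $z^u_\iota$ equal $z_\iota$ with probability $u$ and $g_\iota$ otherwise, independently over $\iota$. The array $z^u$ satisfies C1 uniformly in $u$.

\begin{lemma}\label{l:interp}
Let $\Phi\in C^4$ have derivatives of polynomial growth. Put $\bar z_\iota=|z_\iota|+|g_\iota|$. Let $\Phi_\iota^{(k)}$ be $(1+\bar z_\iota)^4$ times the supremum of $|\partial_\iota^k\Phi|$ over the points obtained from $z^u$ by moving coordinate $\iota$ within $[-\bar z_\iota,\bar z_\iota]$. Then
\[
\Big|\frac d{du}\E\Phi(z^u)\Big|\le C\sum_\iota\E\Phi_\iota^{(3)},\qquad
\Big|\frac d{du}\E\Phi(z^u)-\frac16\sum_\iota\E z_\iota^3\;\E\partial_\iota^3\Phi(z^u)\Big|\le C\sum_\iota\E\Phi_\iota^{(4)}.
\]
\end{lemma}

\begin{proof}
The derivative is the sum over $\iota$ of the expected change in $\Phi$ when coordinate $\iota$ is switched from $g_\iota$ to $z_\iota$. Expand in that coordinate about zero; the terms of order at most two cancel. For the second bound, also move the argument of the third derivative from zero back to $z_\iota^u$.
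\end{proof}

\begin{lemma}\label{l:smooth}
Let $Z$ be a centered Gaussian vector in $\R^L$, $L\le n^C$, with variances at least $c$. Inequalities between vectors are coordinatewise.

(a) $\Pp(Z\le y+\delta)-\Pp(Z\le y)\le C\delta\sqrt{\log n}$ for all $y\in\R^L$ and $\delta>0$.

(b) Suppose that $|\E\phi(F)-\E\phi(Z)|\le A\varrho$ whenever $|\phi|_k\le A$ for $1\le k\le4$. Then $\sup_y|\Pp(F\le y)-\Pp(Z\le y)|\le C\varrho^{1/5}(\log n)^4$.

(c) The hypothesis of (b) holds if $F$ is centered Gaussian, with covariances within $\varrho$ of those of $Z$.
\end{lemma}

\begin{proof}
Part (a) is Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017, Lemma A.1). For (b), assume $\varrho\le1$ and put $\delta=\varrho^{1/5}$ and $\lambda=\log(2L)/\delta$. The function $\lambda^{-1}\log\sum_re^{\lambda(f_r-y_r)}$ is within $\delta$ of $\max_r(f_r-y_r)$. Its composition $\phi$ with a smooth step of width $\delta$ has $|\phi|_k\le C\lambda^k$. By (a), the distance is at most $C(\lambda^4\varrho+\delta\sqrt{\log n})$. For (c), take $F$ and $Z$ independent, differentiate $\E\phi(\sqrt uF+\sqrt{1-u}Z)$ in $u$, and integrate by parts.
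\end{proof}

\section{Proof of Theorem \ref{t:null}}

The key step is the following result on the error matrix alone.

\begin{proposition}\label{p:clt}
Let $(x_r,y_r)$, $r\le L\le n^C$, be deterministic vectors in $\R^n$ of bounded norm. Put $\zeta_j=\max_r(|x_{rj}|+|y_{rj}|)$ and
\[
\varrho=n^{-1/2}+\|\zeta\|_\infty+\sum_j\zeta_j^4+n^{-1/2}\sum_j\zeta_j^2 .
\]
Let $F_r=F(x_r,y_r)$ and $Z_r=Z(x_r,y_r)$. If $|\phi|_k(f)\le A(1+\|f\|_\infty)$ for $1\le k\le4$, then $\E\phi(F)-\E\phi(Z)\prec A\varrho$.
\end{proposition}

All vectors in Subsections~\ref{ss:1}--\ref{ss:4} are deterministic and of bounded norm, unless defined otherwise.

\subsection{An Identity for Gaussian Innovations}\label{ss:1}

Suppose that $z$ is Gaussian. The blocks of $\partial_\iota\cG$ give
\begin{equation}\label{der}
\begin{gathered}
\sqrt n\,\partial_\iota G=-GH_\iota K^T-KH_\iota^TG,\qquad
\sqrt n\,\partial_\iota K=GH_\iota R-KH_\iota^TK,\\
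\partial_\iota F(x,y)=(H_\iota Rx)^TKy+(H_\iota Ry)^TKx .
\end{gathered}
\end{equation}
Define $\cE(B)=n^{-1}\sum_\iota H_\iota^TBH_\iota$ for $p\times p$ matrices $B$, and $\cX(B)=n^{-1}\sum_\iota H_\iota B^TH_\iota$ for $p\times n$ matrices $B$. Then
\[
\cE(B)_{ij}=n^{-1}\tr(B\Gamma_{ji}),\qquad \cX(B)x=n^{-1}\sum_{i,j}x_i\Gamma_{ji}Be_j,\qquad\Lambda=I+\cE(\bar G).
\]
We need three bounds:
\begin{equation}\label{three}
\|\cE(G)-\cE(\bar G)\|\prec n^{-1},\qquad\|\cX(B)x\|\le Cn^{-1/2}\|B\|,\qquad\|\cX(K)x\|\prec n^{-1}.
\end{equation}
The first holds because, by Lemma~\ref{l:conc}(a), the $(i,j)$ entry is $O_\prec(n^{-1}w_{i-j})$. The second follows from $\|x\|_1\le C\sqrt n$. For the third, coordinate $a$ of $\cX(K)x$ is $n^{-1}\tr(B_a^TK)$, where $B_a$ has columns $\sum_ix_i\Gamma_{ij}e_a$. Young's inequality gives $\|B_a\|_F\le C$, and $\E K=0$ by the symmetry $W\mapsto-W$. Each coordinate is thus $O_\prec(n^{-3/2})$ by Lemma~\ref{l:conc}(a).

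Since $R=I-W^TK$,
\[
F(x,y)=\sqrt n\,\tilde x^T(I-\Lambda R)y=\sum_\iota z_\iota(H_\iota\tilde x)^TKy-\sqrt n\,\tilde x^T\cE(\bar G)Ry .
\]
Let $\Phi(z)$ be continuously differentiable, with $\Phi$ and its gradient of polynomial growth. Integration by parts gives
\begin{equation}\label{stein}
\E[F(x,y)\Phi]=\E[\mathfrak r\,\Phi]+\sum_\iota\E\big[(H_\iota\tilde x)^TKy\;\partial_\iota\Phi\big],
\end{equation}
where, by \eqref{three},
\[
\mathfrak r=\sqrt n\,\tilde x^T\{\cE(G)-\cE(\bar G)\}Ry-\sqrt n\,\{\cX(K)\tilde x\}^TKy\prec n^{-1/2}.
\]

\subsection{The Isotropic Law}

\begin{lemma}\label{l:iso}
Let $\bar\cG=\operatorname{diag}(\bar G,-\Li)$. Under C1--C3, $x^T(\cG-\bar\cG)y\prec n^{-1/2}$ for $x,y\in\R^{p+n}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:conc}(a), it suffices to treat the mean. In the Gaussian case, $\E G=\bar G$ and $\E K=0$, and \eqref{stein} with $\Phi=1$ gives $\|\E R-\Li\|\prec n^{-1}$.

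In general, apply Lemma~\ref{l:interp} to $\Phi=x^T\cG y$. Moving coordinate $\iota$ by $d\prec1$ changes $\cG$ to
\begin{equation}\label{move}
\cG'=(I-dn^{-1/2}\cG'\cH_\iota)\cG,\qquad\text{so that}\quad\|\cG'-\cG\|\prec n^{-1/2}.
\end{equation}
It also gives $\|\cH_\iota\cG'x\|\le2\|\cH_\iota\cG x\|$ w.o.p. Hence $\Phi_\iota^{(3)}\prec n^{-3/2}\|\cH_\iota\cG x\|\|\cH_\iota\cG y\|$. By \eqref{basic}, the sum over $\iota$ is $O_\prec(n^{-1/2})$.
\end{proof}

\subsection{Proof of Proposition \ref{p:clt} for Gaussian Innovations}

We first show that, for deterministic $B$ with $\|B\|\le C$,
\begin{equation}\label{two}
\E\,y^TK^TBKy'=n^{-1}\E\tr\{GBG\,\Gamma(\tilde y',\tilde y)\}+O_\prec(n^{-1/2}).
\end{equation}
Write $K^T=W^TG$ and integrate by parts in this factor $W$. By \eqref{der},
\begin{align*}
\E\,y^TK^TBKy'=\E\big[&-y^T\cE(G)K^TBKy'+y^T\cE(GBG)Ry'\\
&-\{\cX(K)y\}^TGBKy'-\{\cX(GBK)y\}^TKy'\big].
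\end{align*}
By \eqref{three}, the last two terms are $O_\prec(n^{-1/2})$, and $\cE(G)$ may be replaced by $\Lambda-I$. Lemma~\ref{l:conc}(b) with $U=I$, applied to each entry, gives $\|\cE(GBG)-\E\cE(GBG)\|\prec n^{-1}$. Therefore
\[
\E\,y^T\Lambda K^TBKy'=y^T\E[\cE(GBG)]\tilde y'+O_\prec(n^{-1/2}).
\]
Replacing $y$ by $\tilde y$ proves \eqref{two}.

Next, $\sum_\iota(H_\iota x)(H_\iota x')^T=\Gamma(x,x')$, so
\begin{equation}\label{kernel}
\sum_\iota(H_\iota\tilde x)^TKy\;\partial_\iota F(x',y')=(Ky)^T\Gamma(\tilde x,Rx')Ky'+(Ky)^T\Gamma(\tilde x,Ry')Kx'.
\end{equation}
The first term on the right is $\omega^TRx'$, where $\omega_j=(Ky)^T\Gamma(\tilde x,e_j)Ky'$. We have $\sum_j\|\Gamma(\tilde x,e_j)\|^2\le C$. Hence $\|\E\omega\|\le C$, and Lemma~\ref{l:conc}(b) with $U=[y,y']$ gives $\|\omega-\E\omega\|\prec n^{-1/2}$. By Lemma~\ref{l:iso} and \eqref{two},
\[
\omega^TRx'=(\E\omega)^T\tilde x'+O_\prec(n^{-1/2})=\cC(x,x';y,y')+O_\prec(n^{-1/2}).
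\]
The second term is treated alike. Thus \eqref{kernel} equals $\operatorname{Cov}\{Z(x,y),Z(x',y')\}+O_\prec(n^{-1/2})$.

Take $Z$ independent of $F$ and put $F^u=\sqrt uF+\sqrt{1-u}Z$. Apply \eqref{stein} to $F_r$, and integration by parts to $Z_r$. Writing $k_{rr'}$ for \eqref{kernel} at the pairs $r$ and $r'$, we get
\[
2\frac d{du}\E\phi(F^u)=\sum_{r,r'}\E\big[\partial_{rr'}\phi(F^u)\{k_{rr'}-\E Z_rZ_{r'}\}\big]+u^{-1/2}\sum_r\E[\mathfrak r_r\,\partial_r\phi(F^u)].
\]
Since $\|F^u\|_\infty\prec1$, integrating over $u$ gives $\E\phi(F)-\E\phi(Z)\prec An^{-1/2}$.

\subsection{Proof of Proposition \ref{p:clt} for General Innovations}\label{ss:4}

We apply the second bound of Lemma~\ref{l:interp} to $\Phi=\phi(F)$. Put
\[
\rho_{rl}=\sum_{j=1}^nw_{j-l}\big(|\tilde x_{rj}|+|\tilde y_{rj}|+n^{-1/2}\big),\qquad\rho_l=\max_r\rho_{rl}.
\]
Young's inequality and Lemma~\ref{l:decay} give
\begin{equation}\label{rho}
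\sum_l\rho_{rl}\le C\sqrt n,\qquad\sum_l\rho_{rl}^2\le C,\qquad\max_l\rho_l+\sum_l\rho_l^4+n^{-1/2}\sum_l\rho_l^2\le C\varrho .
\end{equation}
For $\iota=(l,a)$, Lemma~\ref{l:iso} gives $\mathbf a_{j\iota}^T\cG x_r\prec n^{-1/2}w_{j-l}$ and $e_j^T\cG x_r\prec|\tilde x_{rj}|+n^{-1/2}$, and similarly for $y_r$. Hence $\|\cH_\iota\cG x_r\|+\|\cH_\iota\cG y_r\|\prec\rho_{rl}$. Since $\partial_\iota^kF_r=\sqrt n\,x_r^T(\partial_\iota^k\cG)y_r$,
\begin{equation}\label{dF}
\partial_\iota F_r\prec n^{-1/2}\rho_{rl},\qquad\partial_\iota^kF_r\prec n^{(1-k)/2}\rho_{rl}^2\quad(k=2,3,4).
\end{equation}
By \eqref{move}, these bounds and $\|F\|_\infty\prec1$ persist when one coordinate is moved as in Lemma~\ref{l:interp}.

The chain rule gives $\Phi_\iota^{(4)}\prec A(n^{-1}\rho_l^4+n^{-3/2}\rho_l^2)$. There are $p$ values of $a$, so the sum over $\iota$ is $O_\prec(A\varrho)$.

The third derivative has three kinds of terms. For the first two, \eqref{rho} and \eqref{dF} give, uniformly in $r,r',r''$,
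\[
\sum_\iota|\partial_\iota F_r\,\partial_\iota F_{r'}\,\partial_\iota F_{r''}|\prec n^{-1/2},\qquad\sum_\iota|\partial_\iota F_r\,\partial_\iota^2F_{r'}|\prec\varrho .
\]
It remains to prove
\begin{equation}\label{third}
\sum_\iota\E z_\iota^3\;\partial_\iota^3F_r\prec n^{-1/2}.
\end{equation}
Here $\partial_\iota^3F_r=-6n^{-1}x_r^T\cG(\cH_\iota\cG)^3y_r$. Write $\cH_\iota=H_\iota+H_\iota^T$ in $\R^{p+n}$ and expand into eight words.

If two adjacent letters agree, the word contains a factor $e_j^T\cG\mathbf a_{j'\iota}\prec n^{-1/2}w_{j'-l}$. Such a word is $O_\prec(n^{-1/2}\rho_{rl}^2)$, and its total contribution to \eqref{third} is $O_\prec(n^{-1/2})$.

The two alternating words differ by the exchange of $x_r$ and $y_r$. One of them is
\[
\sum_{j_1,j_2,j_3}(x_r^T\cG\mathbf a_{j_1\iota})(e_{j_1}^T\cG e_{j_2})(\mathbf a_{j_2\iota}^TG\,\mathbf a_{j_3\iota})(e_{j_3}^T\cG y_r).
\]
Fix $l,j_1,j_2,j_3$, and put $\bar w=w_{j_1-l}w_{j_2-l}w_{j_3-l}$. We claim that
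\[
\sum_{a=1}^p\E z_\iota^3\,(x_r^T\cG\mathbf a_{j_1\iota})(\mathbf a_{j_2\iota}^TG\,\mathbf a_{j_3\iota})\prec\bar w .
\]
Replacing $G$ by $\bar G$ costs $O_\prec(p\,n^{-1/2}n^{-1/2}\bar w)$. The sum then becomes $x_r^T\cG A_{j_1l}f$, where $f_a=\E z_\iota^3\,\mathbf a_{j_2\iota}^T\bar G\mathbf a_{j_3\iota}$. The vector $A_{j_1l}f$ is deterministic, lies in $\R^p$, and has norm at most $C\sqrt p\,\bar w$. As $\bar\cG$ is block diagonal, Lemma~\ref{l:iso} proves the claim.

The alternating words therefore contribute $O_\prec(n^{-1}\sum_l\rho_{rl})=O_\prec(n^{-1/2})$. This proves \eqref{third}. Integrating over $u$ and using the Gaussian case proves the proposition. \qed

\subsection{Effect of the Regression and the Signal}

Let $\widehat W=n^{-1/2}Y\Pi=(W+\U)\Pi$. In case C2(a), let the columns of $O$ span the orthogonal complement of the columns of $Q$ and the rows of $\U$. Then $\widehat WO=WO$, so Lemma~\ref{l:norm} gives $S\succeq cI$ w.o.p., whatever the size of $\U$. Replacing $\eta$ by $\eta_n$ thus changes $\hR$ by $O(n^{-10})$ w.o.p. From now on we take
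\[
\hR=(I+\widehat W^T\widehat W/\eta_n)^{-1}.
\]

For positive definite $A$, block inversion gives $\cS(A)=(\Pi A^{-1}\Pi)^+$. In particular, $\Psi=\cS(\Li)$. Define the regular vector
\[
v_t=u_t-Q(Q^T\Li Q)^{-1}Q^T\Li u_t,\qquad\text{so that}\quad\tilde v_t=\psi_t .
\]
We may then take $Z(t)=Z(v_t,v_t)$.

\begin{lemma}\label{l:signal}
Let $\kappa_*=\min(1,\|\U\|)$. Uniformly in $\U$, in $t$, and in deterministic unit vectors $x,y$,
\begin{gather}
x^T(\hR-QQ^T-\Psi_\U)y\prec n^{-1/2},\label{isoR}\\
\sqrt n\{V(t)/n-\mu(t)\}=F(v_t,v_t)+d(t)+O_\prec(\kappa_*+n^{-1/2}).\label{expand}
\end{gather}
\end{lemma}

\begin{proof}
Let $\cG_\U$ and $R_\U$ be defined with $W+\U$ in place of $W$. Let $\U=O_1\Omega O_2^T$ be a reduced singular value decomposition; its rank is at most $sM$. Put $\mathcal O=\operatorname{diag}(O_1,O_2)$. The Woodbury identity gives
\[
\cG_\U=\cG-\cG\mathcal O\,\Xi^{-1}\mathcal O^T\cG,\qquad\Xi=\begin{pmatrix}0&\Omega^{-1}\\\Omega^{-1}&0\end{pmatrix}+\mathcal O^T\cG\mathcal O .
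\]
Define $\bar\cG_\U$ and $\bar\Xi$ by the same formulas with $\bar\cG$ in place of $\cG$. The lower right block of $\bar\cG_\U$ is $-\Lambda_\U^{-1}$, where $\Lambda_\U=\Lambda+\U^T\bar G\U$.

The symmetric part of $\operatorname{diag}(I,-I)\bar\Xi$ is $\operatorname{diag}(O_1^T\bar GO_1,O_2^T\Li O_2)\succeq cI$. Hence $\|\bar\Xi^{-1}\|\le C$. For small $\|\U\|$, a Neumann series gives $\|\bar\Xi^{-1}\|\le C\|\U\|$. So $\|\bar\Xi^{-1}\|\le C\kappa_*$ in all cases. Lemma~\ref{l:iso} gives $\|\Xi-\bar\Xi\|\prec n^{-1/2}$, and therefore
\begin{equation}\label{pert}
x^T(R_\U-\Lambda_\U^{-1})y=x^T(R-\Li)y+O_\prec(\kappa_*n^{-1/2}).
\end{equation}

Now $\hR=QQ^T+(\Pi R_\U^{-1}\Pi)^+=QQ^T+\cS(R_\U)$, and $\cS(\Lambda_\U^{-1})=\Psi_\U$. Since $\Lambda_\U\preceq CI+\U^T\bar G\U$ and $\U Q=0$, we have $Q^T\Lambda_\U^{-1}Q\succeq cI$. Thus $x^T\cS(A)y$ is a function of the compression of $A$ to the span of $x,y,Q$, with bounded first and second derivatives near $A=\Lambda_\U^{-1}$. Together with \eqref{pert} and Lemma~\ref{l:iso}, this proves \eqref{isoR}.

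The derivative of $u_t^T\cS(A)u_t$ in a symmetric direction $E$ is $v^TEv$, where $v=u_t-Q(Q^TAQ)^{-1}Q^TAu_t$. At $A=\Lambda_\U^{-1}$, the vector $v$ is deterministic and $\|v-v_t\|\le C\kappa_*$. Hence
\[
u_t^T\hR u_t=u_t^T\Psi_\U u_t+v_t^T(R-\Li)v_t+O_\prec(\kappa_*n^{-1/2}+n^{-1}),
\]
which is \eqref{expand}.
\end{proof}

\subsection{Completion of the Proof}

The upper bound on $\sigma(t)$ follows from \eqref{Cbound}. For the lower bound, $\|\psi_t\|\ge u_t^T\Psi u_t\ge c$, so C3 gives $\Gamma(\psi_t,\psi_t)\succeq cI$. Also $G_\circ\succeq cI$ w.o.p.\ and $p\ge cn$. Thus $\sigma(t)\ge c$.

There are $O(n^3)$ pairs $(v_t,v_t)$, and for this family $\zeta_j\le Cm^{-1/2}$. So $\varrho\le C(m^{-1/2}+n/m^2+\sqrt n/m)\le C\delta_n$. Proposition~\ref{p:clt} and Lemma~\ref{l:smooth}(b) give
\begin{equation}\label{rect}
\sup_y\big|\Pp(F(v_t,v_t)\le y_t\text{ for all }t)-\Pp(Z(t)\le y_t\text{ for all }t)\big|\prec\delta_n^{1/5}.
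\end{equation}
Under $H_0$ we have $\U=0$. The theorem follows from \eqref{expand}, \eqref{rect} and Lemma~\ref{l:smooth}(a). \qed

\section{Proof of Theorem \ref{t:size} and Theorem \ref{t:power}}

The matrix $\widehat W-W$ has bounded rank, and hence so does $\hR-R$. Both $\hR$ and $R$ lie between $0$ and $I$. Consequently, whatever the signal,
\begin{equation}\label{rank}
\text{the trace norm of $\hR-R$ is at most }C .
\end{equation}
For a regular $x$, put $\varpi_k(x)=\sqrt b\,\|x_{[k]}\|_\infty$, so that $\sum_k\varpi_k(x)^2\le C$. The vectors $x_{[k]}/\varpi_k(x)$ have at most $2b$ nonzero entries, each at most $b^{-1/2}$ in absolute value. For any family of at most two pairs of such vectors, Proposition~\ref{p:clt} holds with $\varrho\le Cb^{-1/2}$. Blocks with $\varpi_k(x)=0$ contribute nothing below.

\subsection{The Centering}

Let $x,y$ be regular. Then $\|\cB(xy^T)\|\le Cb/m$ and $\|\cB(xy^T)\|_F^2\le Cb/m$. Write
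\[
\hC-\Li=\cB(\hR-R)+\{\cB(\Li)-\Li\}+\cB(R-\Li).
\]
By \eqref{rank}, the first term contributes $O(b/m)$ to $x^T(\hC-\Li)y$. By Lemma~\ref{l:decay}, the second has norm $O(b^{-\nu})$. The third contributes $-n^{-1/2}\sum_{|k-k'|\le1}F(x_{[k]},y_{[k']})$.

By Lemma~\ref{l:conc}(a), this sum differs from its mean by $O_\prec(\sqrt{b/m})$, and $\sqrt{b/m}\le\delta_n$. By Proposition~\ref{p:clt} with $\phi(f)=f$, its mean is $O_\prec(b^{-1/2}\sum_{|k-k'|\le1}\varpi_k(x)\varpi_{k'}(y))=O_\prec(b^{-1/2})$. Hence $\sqrt n\,x^T(\hC-\Li)y\prec\delta_n$. Applying this to $u_t$ and the columns of $Q$ gives
\begin{equation}\label{cent}
\sqrt n\{\hat\mu(t)-\mu(t)\}\prec\delta_n,\qquad\hat v_t=v_t+Qf_t,\quad\|f_t\|\prec n^{-1/2}.
\end{equation}

\subsection{The Covariance}

Define the array $\mathfrak a(A;x,y)=\big(\sqrt{2n}\,x_{[k]}^TAy_{[k']}\big)_{|k-k'|\ge2}$. Then $\widehat\cK(t,t')$ is the Euclidean inner product of $\mathfrak a(\hR;\hat v_t,\hat v_t)$ and $\mathfrak a(\hR;\hat v_{t'},\hat v_{t'})$. For regular $x,y$,
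\begin{equation}\label{arr}
\|\mathfrak a(A;x,y)\|\le C\frac{b\sqrt n}m\|A\|_F,\qquad\|\mathfrak a(\Li;x,y)\|\le C\sqrt n\,b^{-\nu},\qquad\|\mathfrak a(R-\Li;x,y)\|\prec1 .
\end{equation}
The second bound follows by summing absolute values and using Lemma~\ref{l:decay}. The third follows from Lemma~\ref{l:iso}. Write $v=v_t$ and $v'=v_{t'}$. By \eqref{rank}, \eqref{cent} and \eqref{arr},
\[
\widehat\cK(t,t')=\widetilde\cK+O_\prec(\delta_n),\qquad\widetilde\cK=2\sum_{|k-k'|\ge2}F(v_{[k]},v_{[k']})F(v'_{[k]},v'_{[k']}).
\]
The first bound in \eqref{arr} allows us to apply Lemma~\ref{l:conc}(b) with $\cG_0=\bar\cG$ and $U=I$. This gives $\widetilde\cK-\E\widetilde\cK\prec\delta_n^2$. Proposition~\ref{p:clt} with $\phi(f_1,f_2)=f_1f_2$ gives
\[
\E\widetilde\cK=2\sum_{|k-k'|\ge2}\big\{\cC(v_{[k]},v'_{[k]};v_{[k']},v'_{[k']})+\cC(v_{[k]},v'_{[k']};v_{[k']},v'_{[k]})\big\}+O_\prec(b^{-1/2}).
\]
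Since $\sum_{j\ge1}jw_j<\infty$, regularity implies
\[
\sum_{k\ne k'}\langle v_{[k]},v'_{[k']}\rangle_w\le C\sum_k\big(\|v_{[k]}\|_\infty^2+\|v'_{[k]}\|_\infty^2\big)\le C/b .
\]
By \eqref{Cbound}, the second terms in braces therefore sum to $O(1/b)$.

Now expand $\cK(t,t')=2\cC(v,v';v,v')$ over four block indices. Terms in which the first two indices differ, or the last two differ, sum to $O(1/b)$ for the same reason. What remains is $2\sum_{k,k'}\cC(v_{[k]},v'_{[k]};v_{[k']},v'_{[k']})$, in which the terms with $|k-k'|\le1$ sum to $O(b/m)$. Hence
\begin{equation}\label{cov}
\widehat\cK(t,t')-\cK(t,t')\prec\delta_n .
\end{equation}
Equations \eqref{cent} and \eqref{cov} prove the first assertion of Theorem~\ref{t:size}.

\subsection{Size and Local Power}

Let $\xi_a$ be the $a$-quantile of $\max_tZ(t)/\sigma(t)$. By \eqref{cov} and Lemma~\ref{l:smooth}(b,c), $\xi_{1-\alpha-n^{-c}}\le\hat\xi\le\xi_{1-\alpha+n^{-c}}$ w.o.p. The maximum is a $1$-Lipschitz function of a standard Gaussian vector. By the Gaussian isoperimetric inequality, its quantile differences are at most those of $N(0,1)$. Thus $|\hat\xi-\xi|\le Cn^{-c}$ w.o.p. Also $|\xi|\le C\sqrt{\log n}$.

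By \eqref{expand} and \eqref{cent},
\begin{equation}\label{Dexp}
D(t)=F(v_t,v_t)+d(t)+O_\prec(\kappa_*+\delta_n).
\end{equation}
The test accepts when $D(t)\le\hat\xi\hat\sigma(t)$ for all $t$, and w.o.p.\ $\hat\xi\hat\sigma(t)=\xi\sigma(t)+O(n^{-c})$ after decreasing $c$. Suppose that $\|\U\|\le n^{-c}$. By \eqref{rect} and Lemma~\ref{l:smooth}(a), the acceptance probability is
\[
\Pp\big(Z(t)+d(t)\le\xi\sigma(t)\text{ for all }t\big)+O(n^{-c_0}).
\]
This proves Theorem~\ref{t:power}(a). Taking $\U=0$ completes the proof of Theorem~\ref{t:size}. \qed

\subsection{Proof of Theorem \ref{t:power}(b)}

Since $m\ge cn$, C4 shows that the singular values of $U_\tau$ lie in $[c,C]$ for every admissible $\tau$. Also, $\U^T$ equals $U_{\tau^*}$ times the stacked matrix of the jumps $\beta_{(i+1)}-\beta_{(i)}$. Hence $\|\U\|\asymp\max_i\kappa_i$.

The critical value is bounded. Indeed, moving the endpoints of $t$ by at most $k$ reassigns $O(k)$ observations and changes $N_1,N_2$ by $O(k)$. So $\|u_t-u_{t'}\|^2\le Ck/n$ when $t,t'$ have the same $\theta$. By \eqref{Cbound}, $\E\{Z(t)-Z(t')\}^2\le Ck/n$. Dudley's entropy bound gives $\E\max_t|Z(t)|\le C$, and thus $\xi\le C$.

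Next, $d(x)=\sqrt n\,x^T(\Psi-\Psi_\U)x$ is a nonnegative quadratic form. Let $x$ be a leading right singular vector of $\U$. Then $\U^T\bar G\U\succeq c\|\U\|^2xx^T$, and the Sherman--Morrison formula gives
\[
d(x)\ge\sqrt n\,\frac{c\|\U\|^2(x^T\Psi x)^2}{1+c\|\U\|^2x^T\Psi x}\ge c'\sqrt n\,\kappa_*^2 .
\]
For $t=(0,B_i,n,\theta)$, we have $h_t=-\Pi X_{>B_i}^T(N_1^{-1}+N_2^{-1})\theta$. The eigenvalues of $n(N_1^{-1}+N_2^{-1})$ lie in $[c,C]$, and $\Theta$ spans $\R^M$. The vector $x$ lies in the column space of $U_{\tau^*}$, so it is a combination of these finitely many $u_t$ with bounded coefficients. Some such $t$ therefore has $d(t)\ge c\sqrt n\kappa_*^2$.

If $\|\U\|\le n^{-1/8}$, then \eqref{Dexp} and \eqref{rect} give $D(t)=d(t)+O_P(1)$. Otherwise $d(t)\ge cn^{1/4}$ and $D(t)=d(t)+O_\prec(1)$. In either case $D(t)/\hat\sigma(t)\to\infty$ in probability. \qed

\section{Proof of Theorem \ref{t:loc} and Proposition \ref{p:low}}

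\subsection{The Population Criterion}

Put $J_0(\tau)=\tr[I-(U_\tau^T\Psi U_\tau)^{-1}U_\tau^T\Psi_\U U_\tau]$ and $E=\Psi^{1/2}\U^T\bar G\U\Psi^{1/2}$. Then $\|E\|\le C$ and $\Psi-\Psi_\U=\Psi^{1/2}E(I+E)^{-1}\Psi^{1/2}$. If $P_\tau$ is the projection onto the column space of $\Psi^{1/2}U_\tau$, it follows that
\[
J_0(\tau)=\tr\{P_\tau E(I+E)^{-1}\}.
\]
Since $P_{\tau^*}E=E$,
\[
J_0(\tau^*)-J_0(\tau)\ge c\tr\{(I-P_\tau)E\}\ge c\min_B\|\U^T-U_\tau B\|_F^2 .
\]
The minimum is $n^{-1}$ times the residual sum of squares when the mean of $Y$ is fitted with breaks at $\tau$. Suppose that $m_0\le k\le m$ and that $\tau$ has no point in $(B_i-k,B_i+k)$. The fitted coefficient is then constant on $(B_i-k,B_i+k]$. Applying C4 to each half of this window gives
\begin{equation}\label{gap}
J_0(\tau^*)-J_0(\tau)\ge c\kappa^2k/n .
\end{equation}

\subsection{The Stochastic Error}

We first show that, for all deterministic unit vectors $x,y$,
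\begin{equation}\label{isoC}
x^T\{\cS(\hC)-\Psi\}y\prec n^{-1/2}.
\end{equation}
It suffices to prove the same bound for $\hC-\Li$. Put $\bar R=QQ^T+\Psi_\U$. Applying \eqref{isoR} to each pair of blocks gives $x^T\cB(\hR-\bar R)y\prec n^{-1/2}$. Also $\|\cB(\Li)-\Li\|\le Cb^{-\nu}\le Cn^{-1/2}$. It remains to bound $\cB(\bar R-\Li)$.

Let $\mathcal V$ be the span of the columns of $Q$ and $U_{\tau^*}$. Its elements have entries $X_j^T\gamma_j$, with $\gamma_j$ constant between true breaks. By C4, unit vectors in $\mathcal V$ have entries $O(n^{-1/2})$. By Lemma~\ref{l:decay}, so do unit vectors in $\Li\mathcal V$.

For any $x$, the vector $y=\Psi_\U x$ solves $\Pi\Lambda y+\U^T\bar G\U y=\Pi x$, so $\Lambda y-x\in\mathcal V$. Thus $\Psi_\U-\Li$ is symmetric, has bounded norm and rank, and has range in $\Li\mathcal V$. Its spectral decomposition shows that its entries are $O(1/n)$. The same holds for $QQ^T$. Hence $\|\cB(\bar R-\Li)\|\le Cb/n\le Cn^{-1/2}$, which proves \eqref{isoC}.

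There are polynomially many admissible $\tau$. Let $a_\tau$ be the pair $(U_\tau^T\Psi U_\tau,\,U_\tau^T\Psi_\U U_\tau)$, and let $a_\tau+\Delta_\tau$ be the corresponding pair in $J(\tau)$. By \eqref{isoR} and \eqref{isoC}, $\|\Delta_\tau\|\prec n^{-1/2}$. The map $(A,B)\mapsto\tr(I-A^{-1}B)$ has bounded first and second derivatives on bounded sets where $A\succeq cI$. Therefore
\begin{equation}\label{unif}
\max_\tau|J(\tau)-J_0(\tau)|\prec n^{-1/2}.
\end{equation}
Now let $|\tau|=s$ and $k=\max_i|\tau_i-B_i|$. Then $\|U_\tau-U_{\tau^*}\|\le C\sqrt{k/n}$. So $\|a_\tau-a_{\tau^*}\|\le C\sqrt{k/n}$, and \eqref{isoR} and \eqref{isoC} give $\|\Delta_\tau-\Delta_{\tau^*}\|\prec\sqrt k/n$. Consequently,
\begin{equation}\label{incr}
|(J-J_0)(\tau)-(J-J_0)(\tau^*)|\prec\|\Delta_\tau-\Delta_{\tau^*}\|+\|\Delta_{\tau^*}\|\,\|a_\tau-a_{\tau^*}\|\prec\sqrt k/n .
\end{equation}

\subsection{Completion of the Proofs}

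\begin{proof}[Proof of Theorem \ref{t:loc}]
The following statements hold w.o.p. If some $B_i$ is farther than $m/3$ from $\tau$, then \eqref{gap} gives $J_0(\tau^*)-J_0(\tau)\ge c\kappa^2$. This exceeds $s\pi_n$ plus twice the error in \eqref{unif}, so $\tau\ne\hat\tau$. Thus each $B_i$ is within $m/3$ of $\hat\tau$, and $|\hat\tau|\ge s$.

If $|\tau|>s$, then $J_0(\tau)\le J_0(\tau^*)$, and the extra penalty exceeds twice the error in \eqref{unif}. Hence $|\hat\tau|=s$.

Finally, let $k=\max_i|\hat\tau_i-B_i|\le m/3$. If $k\ge m_0$, then \eqref{gap}, \eqref{incr} and $J(\hat\tau)\ge J(\tau^*)$ give $c\kappa^2k/n\le n^{\varepsilon/3}\sqrt k/n$. So $k\le n^\varepsilon\kappa^{-4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:low}]
Let the mean be zero up to time $B$, and draw the jump from $N(0,\kappa^2I_p/p)$. Its norm lies in $[\kappa/2,2\kappa]$ with probability tending to one. Under this mixture, the $p$ rows of $Y$ are independent $N(0,I+\kappa^2p^{-1}\mathbf 1_B\mathbf 1_B^T)$, where $\mathbf 1_B$ is the indicator vector of $\{j>B\}$.

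For $\Sigma_1,\Sigma_2\succeq I$, the symmetrized Kullback--Leibler divergence between the centered Gaussian laws is
\[
\tfrac12\tr\{\Sigma_1^{-1}(\Sigma_1-\Sigma_2)\Sigma_2^{-1}(\Sigma_1-\Sigma_2)\}\le\tfrac12\|\Sigma_1-\Sigma_2\|_F^2 .
\]
The divergence between the mixture and $H_0$ is thus at most $\kappa^4n^2/p\le Cn\kappa^4$. Pinsker's inequality proves (a).

The divergence between the mixtures with breaks at $B$ and $B+k$ is at most $\kappa^4nk/p\le C\kappa^4k$. Take $B=\lfloor n/2\rfloor$ and $k=\lfloor c_1\kappa^{-4}\rfloor=o(n)$, with $c_1$ so small that the total variation distance is at most $1/4$. Every estimator then errs by at least $k/2$ with probability at least $3/8$ under one of the two mixtures. This proves (b).
\end{proof}

\end{document}
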